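\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Thm}[subsection]{Theorem}
\newtheorem{Lem}[subsection]{Lemma}
\newtheorem{Prop}[subsection]{Proposition}
\newtheorem{Def}[subsection]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[subsection]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\grg}{\mathfrak{g}}
\newcommand{\p}{\bar\partial}
\newcommand{\n}{\nabla}
\newcommand{\eps}{\varepsilon}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\Cr}{\operatorname{Cr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\dv}{\operatorname{div}}
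\newcommand{\ad}{\operatorname{ad}}
\newcommand{\bg}{\mathrm{bg}}
\newcommand{\red}{\mathrm{red}}

\begin{document}

\title[Dolbeault cohomology and proper moment maps]
{Dolbeault cohomology of a K\"ahler $G$-manifold with a proper moment map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a compact Lie group $G$ act on a K\"ahler manifold $M$ with a proper moment map $\mu$. When $M$ is complete and $|\mu|^2$ has a compact critical set, Braverman defined the background cohomology of an equivariant bundle by means of a generic weight. We show that every admissible weight is generic and that the background cohomology is the sum of the isotypic components of the ordinary Dolbeault cohomology. We also show that the threshold in Braverman's asymptotic vanishing theorem can be chosen independently of the representation. For a prequantum line bundle $L$, assuming only that $\mu$ is proper, we prove that the cohomology of $L$ has finite multiplicities and commutes with reduction in each degree, and that all isotypic components of the higher cohomology of $K_M\otimes L$ vanish.
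\end{abstract}
\maketitle

\section{Introduction}\label{S:intro}

Let a compact Lie group $G$ act on a non-compact K\"ahler manifold $M$ with moment map $\mu$, and let $E$ be an equivariant holomorphic vector bundle. Braverman \cite{Br-bg} attached to these data a regularized Dolbeault cohomology $H^{0,\bullet}_\bg(M,E)$, the \emph{background cohomology}, in which every $V\in\Irr G$ has finite multiplicity. His main theorems say that it does not depend on the Hermitian metric and on the generic weight used to define it, and that it satisfies an asymptotic vanishing theorem.

In this paper we identify the background cohomology. If $H^q(M,E)_V$ denotes the $V$-component of the ordinary Dolbeault cohomology, with no growth conditions, then
\begin{equation}\label{E:main}
   H^{0,q}_\bg(M,E)\ \simeq\ \bigoplus_{V\in\Irr G}H^q(M,E)_V .
\end{equation}
We then prove finiteness, reduction and vanishing theorems for the right hand side under weaker assumptions than those of \cite{Br-bg}.

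\subsection{The assumptions}
The manifolds considered in \cite{Br-bg} and in its sequel \cite{Br-red} are \emph{tamed}. This means that
\begin{enumerate}
\item[(i)] $\mu$ is proper;
\item[(ii)] the critical set of $|\mu|^2$ is compact;
\item[(iii)] the metric is complete.
\end{enumerate}
We always assume (i). Condition (iii) is used only to make sense of the left hand side of \eqref{E:main}. Condition (ii) is used for the same purpose and in \eqref{E:Iuniform} below. No pseudoconvexity is assumed, and the action need not extend to the complexification $G^\CC$.

\subsection{The deformed cohomology}
For an \emph{admissible} function $s$ put $\phi=s(|\mu|^2/2)$, and let $H^{0,q}_{s,V}(M,E)$ be the $V$-component of the reduced $L^2$-cohomology of $e^{-\phi}\p e^{\phi}$. In \cite{Br-bg,Br-red} the dimension of this space is allowed to jump with $s$, and the independence theorems \cite[Theorems~5.7 and~5.9]{Br-bg} concern the \emph{$V$-generic} functions, for which it is minimal. Theorem~\ref{T:comparison} states that multiplication by $e^\phi$ gives an isomorphism
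\[
   H^{0,q}_{s,V}(M,E)\ \simeq\ H^q(M,E)_V
\]
for \emph{every} admissible $s$. So there are no jumps. Moreover, the background cohomology is independent of the K\"ahler metric and of the moment map.

\subsection{Non-compact critical sets and reduction}
Assume only (i), and let $L$ be a prequantum line bundle. Theorems~\ref{T:finite} and~\ref{T:reduction} show that the spaces $H^q(M,\Omega^p_M\otimes L)_V$ are finite dimensional and that
\begin{equation}\label{E:Ired}
   H^q(M,L)^G\ \simeq\ H^q(M_\red,L_\red),\qquad q\ge0,
\end{equation}
where the reduced space $M_\red=\mu^{-1}(0)/G$ may be singular.

For compact $M$, \eqref{E:Ired} is due to Guillemin and Sternberg \cite{GS} when $q=0$, and to Teleman \cite{Te}, Braverman \cite{Br-mum} and Zhang \cite{Zh} in higher degrees. There are non-compact versions for torus actions \cite{Wu} and for algebraic actions \cite{HL}. The closest result is \cite{Br-red}, where the corresponding equality of dimensions is proved for the background cohomology of a tamed manifold with a free action on $\mu^{-1}(0)$; it is remarked there that $0$ may also be allowed to be a singular value. For indices, condition (ii) was removed by Ma and Zhang \cite{MZ} in their proof of Vergne's conjecture, see also Paradan \cite{Pa}. Formula \eqref{E:Ired} removes it for the individual cohomology groups.

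\subsection{Kodaira-type vanishing theorems}
By \cite[Theorem~8.1]{Br-bg}, on a tamed K\"ahler manifold $H^{0,q}_{\bg,V}(M,E\otimes L^k)=0$ for $q>0$ and $k\ge k_0(E,V)$. We strengthen this in two ways. Theorem~\ref{T:kodaira} is the exact form of the Kodaira theorem: under (i) alone,
\begin{equation}\label{E:Ikodaira}
   H^q(M,K_M\otimes L)_V=0\qquad\text{for all } q>0,\ V\in\Irr G .
\end{equation}
Theorem~\ref{T:uniform} says that under (i) and (ii) there is a single $k_0=k_0(E)$ such that
\begin{equation}\label{E:Iuniform}
   H^q(M,E\otimes L^k)_V=0\qquad\text{for all } q>0,\ k\ge k_0,\ V\in\Irr G .
\end{equation}

\subsection{The methods}
The deformation of $\p$ by $|\mu|^2$ and its estimate near the critical set are due to Tian and Zhang \cite{TZ}. Section~\ref{S:estimates} contains a version of their estimate for a variable deformation parameter. The use of estimates which are uniform in a family of weights goes back to H\"ormander \cite{Ho}, see also Ohsawa \cite{Oh}. For a circle action transversal to the boundary of a domain, finiteness of the isotypic Dolbeault cohomology was proved by Hsiao, Huang, Li and Shao \cite{HHLS}. To prove \eqref{E:Ikodaira} we apply Demailly's $L^2$-theorem \cite{De} on a K\"ahler quotient of $M\times G^\CC$. This quotient is a relative of the non-abelian symplectic cuts of \cite{We,Pa} and of Kiselman's minimum principle \cite{Ki}.

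\subsection{The organization of the paper}
Section~\ref{S:notation} fixes the notation, and Section~\ref{S:results} contains the precise statements and an example. In Section~\ref{S:estimates} we estimate the deformed Dirac operator. The comparison and finiteness theorems are proved in Section~\ref{S:prcomparison} and the reduction theorem in Section~\ref{S:prreduction}. Sections~\ref{S:kodaira} and~\ref{S:uniform} treat the two vanishing theorems. Appendix~\ref{S:appendix} contains the functional analysis.

\section{Preliminaries and notations}\label{S:notation}

\subsection{Hamiltonian group action}
Let $(M,J,\omega)$ be a K\"ahler manifold of complex dimension $n$, with metric $\omega(\cdot,J\cdot)$, on which $G$ acts by holomorphic isometries. We identify $\grg^*$ with $\grg$ by an invariant scalar product and fix an orthonormal basis $\{\xi_a\}$. The moment map $\mu:M\to\grg$ is equivariant, and $\mu_\xi=\langle\mu,\xi\rangle$ satisfies $\n\mu_\xi=J\xi_M$. Set
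\[
  \rho=|\mu|^2/2,\qquad v=-J\n\rho=\sum\mu_{\xi_a}(\xi_a)_M,\qquad
  \Cr=\{v=0\},\qquad M_b=\{\rho<b\}.
\]
In particular $M_\infty=M$. The Hessian of $\rho$ is
\begin{equation}\label{E:hess}
   \sH=\sB+\sum d\mu_{\xi_a}\otimes d\mu_{\xi_a}\ \ge\ \sB,\qquad
   \sB=\sum\mu_{\xi_a}\Hess\mu_{\xi_a},
\end{equation}
and $\sB$ commutes with $J$. For a symmetric endomorphism $Q$ of $T_xM$ we write $Q=Q_+-Q_-$ for its decomposition into positive and negative parts and put $|Q|=Q_++Q_-$. All traces are real traces.

\subsection{Equivariant bundles}
An equivariant holomorphic bundle $E$ is always given an invariant Hermitian metric and the Chern connection. Let $\calL_\xi$ be the Lie derivative on sections. Then
\[
   m^E(\xi)=-i\,(\n_{\xi_M}-\calL_\xi)
\]
is a Hermitian endomorphism of $E$. We denote by $\lambda_E(x)$ the smallest eigenvalue of $m^E(\mu(x))$ on $E_x$. A line bundle $L$ is \emph{prequantum} if
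\begin{equation}\label{E:kostant}
   \tfrac{i}{2\pi}(\n^L)^2=\omega,\qquad m^L(\xi)=2\pi\mu_\xi .
\end{equation}
In this case every local holomorphic section $\sigma\ne0$ with $\calL_\xi\sigma=0$ satisfies
\begin{equation}\label{E:decay}
   (J\xi_M)\log|\sigma|^2=-4\pi\mu_\xi .
\end{equation}

\subsection{Isotypic components of the Dolbeault cohomology}
For $V\in\Irr G$ let $\Pi_V$ be the isotypic projector, given by integration against the character of $V$. We call $\alpha$ a \emph{$V$-form} if $\Pi_V\alpha=\alpha$. For an invariant open set $X\subset M$ we denote by $H^q(X,E)_V$ the cohomology of the complex of smooth $E$-valued $V$-forms of type $(0,\bullet)$. It is a direct summand of $H^q(X,\mathcal O(E))$. Like the latter, it can also be computed from the forms $\beta$ with $\beta,\p\beta\in L^2_{\rm loc}$. For trivial $V$ we write $H^q(X,E)^G$. A continuous linear map of Fr\'echet spaces with finite dimensional cokernel has closed range. This gives

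\begin{Lem}\label{L:closed}
If $\dim H^q(X,E)_V<\infty$, then the exact $V$-forms of degree $q$ form a closed subspace of $L^2_{\rm loc}$.
\end{Lem}

Let $c_V\ge0$ be the square root of the eigenvalue of the Casimir element $-\sum\xi_a^2$ on $V$. Only finitely many $V$ have $c_V$ below a given bound. For a smooth compactly supported $V$-form $\alpha$ and a continuous invariant function $u$ we have
\begin{equation}\label{E:casimir}
   \sum_a\int u\,|\calL_{\xi_a}\alpha|^2=c_V^2\int u\,|\alpha|^2 .
\end{equation}

\subsection{The deformed Dirac operator}
A \emph{weight} is a smooth invariant real function $\phi$. Set
\[
  \p_\phi=e^{-\phi}\circ\p\circ e^{\phi},\qquad D_\phi=\sqrt2\,(\p_\phi+\p_\phi^*),\qquad D=D_0 .
\]
For a symmetric endomorphism $Q$ choose an orthonormal basis $e_j,Je_j$ of eigenvectors of $\frac12(Q+J^{-1}QJ)$, with eigenvalues $q_j$, and let $\theta^j$ be the corresponding $(1,0)$-covectors. Define an endomorphism of the $(0,\bullet)$-forms by $\Lambda(Q)\bar\theta^I=2\sum_{j\in I}q_j\,\bar\theta^I$. It depends linearly on $Q$, and
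\begin{equation}\label{E:Lambda}
   0\le\Lambda(Q)\le\tr Q\qquad\text{if } Q\ge0 .
\end{equation}
On $TM$ we have $\n_{\xi_M}-\calL_\xi=-J\Hess\mu_\xi$. Hence, taking $Q=\sB$, we see that $m(\mu)$ multiplies $\theta^j$ by $q_j$, and acts on the $(0,\bullet)$-forms as $-\frac12\Lambda(\sB)$.

In terms of the Clifford action, $D_\phi=D+ic(u)$ with $u=-J\n\phi$. Squaring gives, cf.\ \cite[Theorem~1.6]{TZ} and \cite[\S8]{Br-bg},
\begin{equation}\label{E:square}
   D_\phi^2=D^2+|d\phi|^2+2\Lambda(\Hess\phi)-\tr\Hess\phi-2i\n_u .
\end{equation}
The two Hessian terms are the value of $i\sum c(e)c(\n_eu)$, summed over an orthonormal basis. To check this one uses that $-ic(e_j)c(Je_j)$ acts on $\bar\theta^I$ by $1$ if $j\in I$ and by $-1$ otherwise.

\subsection{Tamed manifolds and admissible functions}\label{SS:tamed}
We recall the setting of \cite[\S\S4--5]{Br-bg}. A \emph{tamed asymptotically K\"ahler manifold} is a complete Hermitian $G$-manifold which is K\"ahler and Hamiltonian outside a compact set, such that $\mu$, extended equivariantly to $M$, is proper and $v\neq0$ outside a compact set. Put $\mathcal E=E\otimes\Lambda^{0,\bullet}$ and $\nu=|\mu|+\|\n v\|+\|m^{\mathcal E}(\mu)\|+|v|+1$. A smooth function $s:[0,\infty)\to[0,\infty)$ with $s'>0$ is \emph{admissible} if $f=s'(\rho)$ satisfies
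\begin{equation}\label{E:admissible}
   \lim_{x\to\infty}\frac{f^2|v|^2}{|df|\,|v|+f\nu+1}=\infty .
\end{equation}
The space $H^{0,q}_{s,V}(M,E)$ is the reduced cohomology of $\p_{s(\rho)}$ on the square-integrable $V$-forms. The function $s$ is \emph{$V$-generic} if it minimizes the dimension of this space for all $q$. For such $s$ the space is denoted by $H^{0,q}_{\bg,V}(M,E)$, and $H^{0,q}_\bg(M,E)$ is the direct sum over $V$.

\section{The main results}\label{S:results}

In this section we state the theorems of the paper and illustrate them by an example.

\begin{Thm}\label{T:comparison}
Let $E$ be an equivariant holomorphic bundle over a tamed asymptotically K\"ahler manifold $M$. For every admissible function $s$, every $V\in\Irr G$ and every $q$, the map $\alpha\mapsto e^{s(\rho)}\alpha$ induces an isomorphism
\[
   H^{0,q}_{s,V}(M,E)\ \overset{\sim}{\longrightarrow}\ H^q(M,E)_V .
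\]
In particular, every admissible function is $V$-generic for all $V$, and \eqref{E:main} holds.
\end{Thm}
\noindent The proof is given in Section~\ref{S:prcomparison}.

\subsection{A positivity condition on the critical set}
In the rest of this section $M$ is a K\"ahler manifold, possibly incomplete, with a proper moment map. For $x\in\Cr$ with $\mu(x)\ne0$ set
\begin{equation}\label{E:wE}
   w_E(x)=\frac{\lambda_E(x)+\frac12\tr\sH_-(x)}{|\mu(x)|}.
\end{equation}
At such a point $\lambda_E(x)$ is the lowest weight of $\mu(x)$ on $E_x$. Lower bounds on $w_E$ are thus of the same nature as the weight conditions of \cite{Te,TZ}.

\begin{Lem}\label{L:weights}
If $L$ is prequantum, then $w_L\ge2\pi|\mu|$ and $w_{\Omega^p_M\otimes L}\ge2\pi|\mu|-C$ for a constant $C$.
\end{Lem}
\begin{proof}
The first inequality follows from \eqref{E:kostant}. Let $x\in\Cr$, and let $O\subset T_xM$ be the complex span of the vectors $\xi_M(x)$. The element $\mu(x)$ fixes $x$ and acts on $T_xM$ by $-J\sB$. The subspace $O$ is invariant, and is a quotient of $\grg\otimes\CC$ with the action $\ad\mu(x)$. So the eigenvalues of $\sB|_O$ are bounded by $\|\ad\mu(x)\|$. On $O^\perp$ we have $\sH=\sB$ by \eqref{E:hess}. Hence
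$\lambda_{\Omega^p_M}\ge-\frac12\tr\sB_-\ge-\frac12\tr\sH_--C|\mu|$.
\end{proof}

\begin{Thm}\label{T:finite}
Let $V\in\Irr G$ and $c>0$. Suppose that $w_E>c_V$ on $\Cr\cap\{\rho\ge c\}$. Then for every $q$ the space $H^q(M,E)_V$ is finite dimensional, and the restriction
\[
   H^q(M,E)_V\ \longrightarrow\ H^q(M_c,E)_V
\]
is an isomorphism.
\end{Thm}
\noindent The proof is given in Section~\ref{S:prcomparison}. For any $V$ the hypothesis holds with large $c$ if $\Cr$ is compact. By Lemma~\ref{L:weights}, the same is true for $E=\Omega^p_M\otimes L$ with no condition on $\Cr$.

\subsection{Reduction}
The invariant holomorphic sections of $E$ over invariant open sets form a sheaf on $M/G$. Let $E_\red$ be its restriction to the compact subset $M_\red=\mu^{-1}(0)/G$. For the trivial bundle this is the structure sheaf of the reduced space, cf.\ \cite{HHL}. If $G$ acts freely on $\mu^{-1}(0)$, then $E_\red$ is the sheaf of holomorphic sections of the usual reduced bundle \cite{GS}.

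\begin{Thm}\label{T:reduction}
Suppose that $w_E>0$ on $\Cr\setminus\mu^{-1}(0)$; for example, let $E$ be a prequantum line bundle. Then for every $q$ there is a canonical isomorphism $H^q(M,E)^G\simeq H^q(M_\red,E_\red)$.
\end{Thm}

\begin{Thm}\label{T:kodaira}
Let $L$ be a prequantum line bundle over a K\"ahler manifold with a proper moment map. Then $H^q(M,K_M\otimes L)_V=0$ for all $q>0$ and all $V\in\Irr G$.
\end{Thm}

\begin{Thm}\label{T:uniform}
In the situation of Theorem~\ref{T:kodaira}, assume that $\Cr$ is compact. For every equivariant holomorphic bundle $E$ there is an integer $k_0$ such that
\[
   H^q(M,E\otimes L^k)_V=0\qquad\text{for all } k\ge k_0,\ q>0,\ V\in\Irr G .
\]
In particular, if $M$ is tamed, then $H^{0,q}_\bg(M,E\otimes L^k)=0$ for $k\ge k_0$ and $q>0$.
\end{Thm}
\noindent These three theorems are proved in Sections~\ref{S:prreduction}, \ref{S:kodaira} and~\ref{S:uniform}.

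\begin{Rem}
Theorem~8.1 of \cite{Br-bg} is phrased for a positive line bundle, and its proof uses the Kostant relation $m^L(\xi)=2\pi\mu_\xi$. A positive bundle satisfying this relation is prequantum for its own curvature form, with the same moment map. Since we do not require completeness, Theorem~\ref{T:uniform} applies to all such bundles. We make no claim about positive bundles unrelated to $\mu$.
\end{Rem}

\begin{Rem}
Compactness of $\Cr$ cannot be dropped from Theorem~\ref{T:uniform}. Let $S^1$ act trivially on a countable disjoint union of projective lines. On the $j$-th line take $E=\mathcal O(-j)$, and take $L=\mathcal O(1)$ with the action of weight $j$. Then $\mu$ is proper, but for every $k$ the bundle $E\otimes L^k$ has non-zero $H^1$ on the lines with $j\ge k+2$.
\end{Rem}

\subsection{An example}
Let $A$ be an ample and $P$ a nef line bundle over a projective manifold $S$, and let $G=S^1$ rotate the fibers of the total space $M$ of $P^*$. Let $\varphi_j$ be the local weights of a positively curved metric on $A\otimes P^j$, and let $z$ be the fiber coordinate. If $\eps_j>0$ decrease fast enough, then
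\[
   \log\sum_{j\ge0}\eps_j|z|^{2j}e^{\varphi_j}
\]
is the weight of a positively curved metric on the pull-back $L$ of $A$. Up to a constant factor, the moment map is the mean value of $j$ with respect to the terms of this series. It is proper, and $\Cr$ is the zero section. For a bundle $E$ pulled back from $S$, Theorem~\ref{T:uniform} says that $H^q(S,E\otimes A^k\otimes P^j)=0$ for $q>0$, $k\ge k_0$ and all $j\ge0$. This is a case of Fujita's theorem \cite{Fu}.

Suppose that $M$ has a smooth plurisubharmonic exhaustion function. After averaging over $S^1$, a large sublevel set is a pseudoconvex disc bundle, and its radius defines a semipositive metric on $P$ with locally bounded weights. The nef bundle of \cite[Example~1.7]{DPS} has no such metric. So our manifolds need not be weakly $1$-complete, and Theorem~\ref{T:kodaira} is not a case of Nakano's vanishing theorem \cite{Na}.

\section{Estimates for the deformed Dirac operator}\label{S:estimates}

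In this section we construct a class of weights for which $D_\phi$ has discrete spectrum on the $V$-forms, with bounds which are uniform in the weight. The bundle $E$ and the representation $V$ are fixed.

\subsection{Coercive weights}\label{SS:coercive}
Let $X$ be a Hermitian $G$-manifold. If $X$ is complete, set $\kappa=0$. Otherwise choose a smooth invariant function $\eta>0$ which tends to $0$ at infinity and satisfies $|d\eta|\le1$, and set $\kappa=4|d\eta|^2/\eta^2$.

Let $K\subset X$ be an invariant compact set, and let $W\ge0$ be a Borel function on $X\setminus K$ which tends to $\infty$ at infinity of $X$. We call a weight $\phi$ \emph{coercive with data $(K,W)$} if
\begin{equation}\label{E:coercive}
   \|D_\phi\alpha\|^2\ \ge\ \int(\kappa+W)\,|\alpha|^2
\end{equation}
for all smooth $V$-forms with compact support in $X\setminus K$. We denote by $\calH^q_\phi$ the space of square-integrable $V$-forms of degree $q$ annihilated by $D_\phi$.

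\begin{Prop}\label{P:coercive}
\textup{(a)} If $\phi$ is coercive, then $D_\phi$ is essentially self-adjoint on the smooth compactly supported $V$-forms and has discrete spectrum. The maximal extension of $\p_\phi$ on the square-integrable $V$-forms has closed range, and its cohomology is represented by $\calH^\bullet_\phi$.

\textup{(b)} Let $\phi_j$ be coercive with data $(K,W_j)$, and let $X'\supset K$ be an invariant open set on which $\phi_j$ converges in $C^1_{\rm loc}$ to a weight $\phi$. Suppose that for every $A>0$ there is a compact set in $X'$ outside of which $W_j\ge A$ for all large $j$. Then every sequence of $V$-forms with $\|\alpha_j\|=1$ and $\|D_{\phi_j}\alpha_j\|\to0$ has a subsequence converging in $L^2(X)$. The limit vanishes outside $X'$ and is annihilated by $D_\phi$ on $X'$.
\end{Prop}
\noindent The proof uses standard arguments and is given in Appendix~\ref{S:appendix}.

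\begin{Lem}\label{L:basic}
Let $\phi=s(\rho)$ and $f=s'(\rho)\ge0$. For every smooth $V$-form with compact support in the K\"ahler part of $M$,
\begin{equation}\label{E:basic}
   \|D_\phi\alpha\|^2\ \ge\ \|D\alpha\|^2+\int\Big[\big(f^2-|s''(\rho)|\big)|v|^2+fw_0\Big]|\alpha|^2,
\end{equation}
where $w_0=2\lambda_E-\tr\sH_+-2c_V|\mu|$.
\end{Lem}
\begin{proof}
In \eqref{E:square} we have $u=fv$ and $\Hess\phi=f\sH+s''(\rho)\,d\rho\otimes d\rho$. By \eqref{E:Lambda}, the second summand of the Hessian contributes at least $-|s''(\rho)|\,|v|^2$. Further,
\[
   -2i\n_v=-2i\sum\mu_{\xi_a}\calL_{\xi_a}+2m^E(\mu)-\Lambda(\sB).
\]
By \eqref{E:casimir} and the Cauchy--Schwarz inequality, the Lie derivatives contribute at least $-2c_V\int f|\mu||\alpha|^2$. Finally, \eqref{E:hess} and \eqref{E:Lambda} give
\[
   2\Lambda(\sH)-\tr\sH-\Lambda(\sB)\ \ge\ \Lambda(\sH)-\tr\sH\ \ge\ -\tr\sH_+ .\qedhere
\]
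\end{proof}

\subsection{Gauges}\label{SS:gauge}
Let $X=M_b$ with $0<b\le\infty$. Put $\ell(t)=t$ if $b=\infty$, and $\ell(t)=b-t$ otherwise. It is convenient to describe a weight by $h=1/s'$. For a smooth function $h:[0,b)\to(0,\infty)$ set
\[
    \phi_h=\int_0^\rho\frac{dt}{h(t)} .
\]
Then $f=1/h$ and $|s''|=|h'|/h^2$.

\begin{Def}
A \emph{gauge} for $X$ is a pair of positive Borel functions $a_0\le\ell a_1$ on an interval $[t_0,b)$, $t_0>0$, bounded away from zero on compact subintervals, with the following property. If $t_0\le t_1<b$, and if $h\le a_0$ and $|h'|\le a_1$ on $[t_1,b)$, then $\phi_h$ satisfies \eqref{E:coercive} with $K=\{\rho\le t_1\}$ and $W=(a_0/h)(\rho)$.

A function $h$ is \emph{subordinate} to the gauge if $h/a_0\to0$ and $h'/a_1\to0$ as $t\to b$.
\end{Def}

If $h$ is subordinate, then $\phi_h$ is coercive. Subordinate functions exist: take $h=\sum\eps_j\chi_j$, where $\{\chi_j\}$ is a locally finite partition of unity on $[0,b)$ with compact supports and the $\eps_j>0$ are small. In this way $h$ and $|h'|$ can be made smaller than any given positive continuous function.

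\begin{Lem}\label{L:gauge1}
Let $M$ be a non-compact tamed asymptotically K\"ahler manifold. There is a gauge for $M$ to which $1/s'$ is subordinate for every admissible $s$.
\end{Lem}
\begin{proof}
Choose $t_0$ so that $\{\rho\ge t_0\}$ lies in the K\"ahler part and contains no zeros of $v$. Over $(t_0,\infty)$ the function $\rho$ is a proper submersion, so it takes all these values. Since $\|\sH\|=\|\n v\|$, we have $w_0\ge-C\nu$ with a constant $C\ge1$. Set
\[
   a_1=\frac14,\qquad a_0(t)=\frac14\min\Big\{t,\ \min_{\rho=t}\frac{|v|^2}{C\nu}\Big\}.
\]
As $\nu\ge|v|$, we have $|v|\ge4a_0(\rho)$. Where $h\le a_0$ and $|h'|\le a_1$, the bracket in \eqref{E:basic} is at least $|v|^2/(2h^2)\ge a_0/h$. Since $\kappa=0$, this is a gauge.

For $h=1/s'$ the reciprocal of the fraction in \eqref{E:admissible} equals $|h'|+h\nu/|v|^2+h^2/|v|^2$. So if $s$ is admissible, then $h'\to0$, hence $h(t)/t\to0$, and $h/a_0\to0$.
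\end{proof}

\begin{Lem}\label{L:gauge2}
Let $M$ be a K\"ahler manifold with a proper moment map, and let $0<t_0<b$. If $w_E>c_V$ on $\Cr\cap\{t_0\le\rho<b\}$, then $M_b$ has a gauge defined on $[t_0,b)$.
\end{Lem}
\begin{proof}
Near the critical points we have to use the term $\|D\alpha\|^2$ in \eqref{E:basic}. By the Lichnerowicz formula, $\|D\alpha\|^2\ge\|\n\alpha\|^2-\int R\,|\alpha|^2$ for a continuous function $R$. For a real vector field $Y$, expanding $\|\n\alpha+Y^\flat\otimes\alpha\|^2\ge0$ and integrating by parts gives
\begin{equation}\label{E:oscillator}
   \|\n\alpha\|^2\ \ge\ \int\big(\dv Y-|Y|^2\big)|\alpha|^2 .
\end{equation}
Choose a smooth function $\eps>0$ on $M_b$ such that $n\eps<|\mu|(w_E-c_V)$ on $\Cr\cap\{t_0\le\rho<b\}$, and put $S=\sH\,(\sH^2+\eps^2)^{-1/2}$. This is a smooth field of endomorphisms with
\[
   \delta:=1-\|S\|^2>0,\qquad \tr(S\sH)\ge\tr|\sH|-2n\eps .
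\]
Applying \eqref{E:oscillator} to $Y=S\n\rho/h(\rho)$ and using \eqref{E:basic}, we obtain
\begin{equation}\label{E:refined}
   \|D_{\phi_h}\alpha\|^2\ \ge\ \int\Big[\big(\delta-2|h'|\big)\frac{|v|^2}{h^2}+\frac wh-R\Big]|\alpha|^2,
   \qquad w=w_0+\dv(S\n\rho).
\end{equation}
The function $w$ is continuous and independent of $h$. At a critical point $\dv(S\n\rho)=\tr(S\sH)$. Therefore
\[
   w\ \ge\ 2|\mu|(w_E-c_V)-2n\eps\ >\ 0\qquad\text{on }\Cr\cap\{t_0\le\rho<b\}.
\]

Let $I\subset[t_0,b)$ be a compact interval. The set $\rho^{-1}(I)$ is compact, and on it $w>0$ wherever $v=0$. So there are $T,\gamma>0$ with $T\delta|v|^2/2+w\ge\gamma$ on this set. Let $a_1$ be the minimum of $\delta/4$ there. If $|h'|\le a_1$ and $h\le a_0\le1/T$, the bracket in \eqref{E:refined} is at least $\gamma/h-R$. This exceeds $\kappa+a_0/h$ if the constant $a_0$ is small enough. We also take $a_0\le a_1\min_I\ell$. Dividing $[t_0,b)$ into a locally finite family of such intervals, we get a piecewise constant gauge.
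\end{proof}

\section{Proof of Theorems~\ref{T:comparison} and \ref{T:finite}}\label{S:prcomparison}

Both theorems rest on the next proposition. We write $\calH^q_h$ for $\calH^q_{\phi_h}$.

\begin{Prop}\label{P:comparison}
Let $h$ be subordinate to a gauge for $X=M_b$. Then $\alpha\mapsto e^{\phi_h}\alpha$ induces an isomorphism $\calH^q_h\to H^q(X,E)_V$.
\end{Prop}

Let $\calC_h$ be the $\p$-complex of $V$-forms $\beta$ on $X$ for which $e^{-\phi_h}\beta$ and $e^{-\phi_h}\p\beta$ are square-integrable. By Proposition~\ref{P:coercive}(a), multiplication by $e^{\phi_h}$ identifies $\calH^q_h$ with $H^q(\calC_h)$. The complex $\calC_h$ does not change if a bounded function is added to the weight, so it depends only on the germ of $h$ at $b$. On the other hand, $\dim\calH^q_h$ is upper semicontinuous under changes of $h$ which take place near $b$. The proof combines these two facts.

\begin{Lem}\label{L:splice}
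Let $h$ and $\tilde h$ be subordinate to the same gauge. Then $\dim\calH^q_h=\dim\calH^q_{\tilde h}$. If $\tilde h\le h$, the inclusion $\calC_h\subset\calC_{\tilde h}$ induces an isomorphism in cohomology.
\end{Lem}
\begin{proof}
Let $\tau_j$ increase to $b$. The integral of $1/\ell$ diverges at $b$. Hence there are smooth functions $\chi_j:[0,b)\to[0,1]$, equal to $1$ on $[0,\tau_j]$ and to $0$ near $b$, with $|\chi_j'|\le1/\ell$. Set $h_j=\chi_jh+(1-\chi_j)\tilde h$. Since $a_0\le\ell a_1$,
\[
   h_j\le h+\tilde h,\qquad
   \frac{|h_j'|}{a_1}\le\frac{|h'|+|\tilde h'|}{a_1}+\frac{h+\tilde h}{a_0}.
\]
So there is $t_1$, independent of $j$, such that all $\phi_{h_j}$ are coercive with the same data $K=\{\rho\le t_1\}$ and $W=\big(a_0/(h+\tilde h)\big)(\rho)$. Moreover, $\phi_{h_j}=\phi_h$ on $\{\rho\le\tau_j\}$, while $\phi_{h_j}-\phi_{\tilde h}$ is bounded for each $j$. In particular, $\calC_{h_j}=\calC_{\tilde h}$ and $\dim\calH^q_{h_j}=\dim\calH^q_{\tilde h}$.

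Choose orthonormal bases of the spaces $\calH^q_{h_j}$. By Proposition~\ref{P:coercive}(b) with $X'=X$, along a subsequence they converge in $L^2$ to an orthonormal system in $\calH^q_h$. Thus $\dim\calH^q_{\tilde h}\le\dim\calH^q_h$. Exchanging $h$ and $\tilde h$ we get equality. It follows that the limiting system is a basis of $\calH^q_h$.

Now let $\tilde h\le h$, so that $\phi_{h_j}\ge\phi_h$. Suppose that $\alpha\in\calH^q_h$ and that $e^{\phi_h}\alpha$ is exact in $\calC_{\tilde h}=\calC_{h_j}$. Then $e^{\phi_h-\phi_{h_j}}\alpha$ is orthogonal to $\calH^q_{h_j}$. By dominated convergence these forms tend to $\alpha$ in $L^2$. Hence $\alpha$ is orthogonal to $\calH^q_h$, and $\alpha=0$. So $H^q(\calC_h)\to H^q(\calC_{\tilde h})$ is an injective map between spaces of the same finite dimension.
\end{proof}

\subsection{Proof of Proposition~\ref{P:comparison}}
Let $\beta$ be a $V$-form with $\beta,\p\beta\in L^2_{\rm loc}$. Choose a subordinate $\tilde h\le h$ which is so small on each $[\tau_{j-1},\tau_j]$ that the integral of $e^{-2\phi_{\tilde h}}(|\beta|^2+|\p\beta|^2)$ over the compact set $\{\tau_j\le\rho\le\tau_{j+1}\}$ is at most $2^{-j}$. Then $\beta\in\calC_{\tilde h}$.

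If $\beta$ is closed, Lemma~\ref{L:splice} shows that it is cohomologous to an element of $\calC_h$. So $H^q(\calC_h)\to H^q(X,E)_V$ is surjective. If an element of $\calC_h$ has the form $\p\beta$, it is exact in $\calC_{\tilde h}$, and hence in $\calC_h$ by the same lemma. So the map is injective.\hfill$\square$

\subsection{Proof of Theorem~\ref{T:comparison}}
For compact $M$ this is Hodge theory. Otherwise $h=1/s'$ is subordinate to the gauge of Lemma~\ref{L:gauge1}, and $s(\rho)=\phi_h+s(0)$. By Proposition~\ref{P:coercive}(a), $H^{0,q}_{s,V}(M,E)\simeq\calH^q_h$. It remains to apply Proposition~\ref{P:comparison}.\hfill$\square$

\subsection{Proof of Theorem~\ref{T:finite}}
Since $\rho$ is proper and $w_E$ is continuous, $w_E>c_V$ on $\Cr\cap\{\rho\ge t_0\}$ for some $t_0\in(0,c)$. Lemma~\ref{L:gauge2} gives a gauge $(a_0,a_1)$ for $M$ on $[t_0,\infty)$ and a gauge for $M_c$. By Proposition~\ref{P:comparison}, $H^q(M,E)_V$ and $H^q(M_c,E)_V$ are finite dimensional.

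Choose $\tilde h$ subordinate to the first gauge. Choose a smooth function $h$ on $[0,\infty)$ which vanishes on $[c,\infty)$, and on $[0,c)$ is positive and subordinate to the second gauge. By the construction in Subsection~\ref{SS:gauge} we may arrange that $h,\tilde h\le a_0/2$ and $|h'|,|\tilde h'|\le a_1/2$ on $[t_0,\infty)$. The functions $h_j=h+\tilde h/j$ are subordinate to the first gauge. The weights $\phi_j=\phi_{h_j}$ converge to $\phi_h$ in $C^1_{\rm loc}(M_c)$, and
\[
    h_j/a_0\ \le\ h/a_0+1/(2j).
\]
So Proposition~\ref{P:coercive}(b) applies with $X=M$, $X'=M_c$ and $K=\{\rho\le t_0\}$. It has the following consequence.
\begin{itemize}
\item[$(*)$] There is no sequence of $V$-forms $\alpha_j$ of pure degree, defined for infinitely many $j$, such that $\|\alpha_j\|=1$, $\|D_{\phi_j}\alpha_j\|\to0$ and $e^{\phi_j}\alpha_j$ is exact on $M_c$.
\end{itemize}
Indeed, a subsequence would converge to a non-zero element $\alpha$ of some $\calH^q_h$. By Lemma~\ref{L:closed}, $e^{\phi_h}\alpha$ would be exact on $M_c$, contrary to Proposition~\ref{P:comparison}.

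If a non-zero class in $H^q(M,E)_V$ restricted to zero on $M_c$, its normalized representatives in $\calH^q_{h_j}$ would contradict $(*)$. Hence the restriction is injective.

An eigenspace of $D_{\phi_j}^2$ with a non-zero eigenvalue is an acyclic complex, so it contains a non-zero $\p_{\phi_j}$-exact form of pure degree. By $(*)$ there is $\gamma>0$ such that, for large $j$, the operator $D_{\phi_j}^2$ has no spectrum in $(0,\gamma^2)$ on the $V$-forms. By Proposition~\ref{P:coercive}(a) on $M_c$, we can approximate $\calH^q_h$ by a space $F$ of the same dimension, consisting of smooth $V$-forms of degree $q$ with compact support in $M_c$, on which $\|D_{\phi_h}\alpha\|\le\frac\gamma2\|\alpha\|$. For large $j$ we get $\|D_{\phi_j}\alpha\|<\gamma\|\alpha\|$ on $F\setminus0$, so the orthogonal projection $F\to\calH^q_{h_j}$ is injective. Thus $\dim H^q(M_c,E)_V\le\dim H^q(M,E)_V$, and the restriction is bijective.\hfill$\square$

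\section{Proof of Theorem~\ref{T:reduction}}\label{S:prreduction}

Let $\mathcal A^q$ be the restriction to $M_\red$ of the sheaf on $M/G$ of invariant smooth $E$-valued $(0,q)$-forms. Invariant partitions of unity show that $\mathcal A^q$ is fine. We claim that $(\mathcal A^\bullet,\p)$ is a resolution of $E_\red$.

An orbit $O\subset\mu^{-1}(0)$ is isotropic, and hence is a compact totally real submanifold. The square of the distance to $O$ is therefore strictly plurisubharmonic near $O$. By Grauert's solution of the Levi problem \cite{Gr}, small tubes around $O$ are Stein. They form a basis of invariant neighborhoods of $O$. On such a tube a closed invariant form of positive degree has a primitive, which can be averaged over $G$. This proves the claim.

Since $\mu$ is proper, the sets $M_c$, $c>0$, form a basis of neighborhoods of the compact set $\mu^{-1}(0)$. Hence the space of global sections of $\mathcal A^q$ is $\varinjlim_{c\to0}\Omega^{0,q}(M_c,E)^G$, and
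\[
   H^q(M_\red,E_\red)=\varinjlim_{c\to0}H^q(M_c,E)^G .
\]
For the trivial representation $c_V=0$. So by Theorem~\ref{T:finite} the restriction $H^q(M,E)^G\to H^q(M_c,E)^G$ is an isomorphism for every $c>0$.\hfill$\square$

\section{The Kodaira vanishing theorem}\label{S:kodaira}

In this section we prove Theorem~\ref{T:kodaira}. Fix a smooth closed $V$-form $\beta$ of degree $q>0$ with values in $K_M\otimes L$.

\subsection{The plan of the proof}
We cannot apply the $L^2$-method on $M$, because $\beta$ need not be square-integrable and a weight $s(\rho)$ may destroy the positivity of $L$. Instead we construct complex manifolds $Y_t$, $t\ge0$, with line bundles $L_t$ and closed forms $\beta_t$, which for $t=0$ are $M$, $L$ and $\beta$. For almost all small $t>0$ the $L^2$-method applies on $Y_t$ and shows that $\beta_t$ is exact. Over a relatively compact subset of $M$ the family is trivial for small $t$, so $\beta$ is exact on this subset. Theorem~\ref{T:finite} then implies that $\beta$ is exact on $M$.

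\subsection{A K\"ahler form on $G^\CC$ with a bounded moment map}
Write $\gamma\in G^\CC$ as $\gamma=\exp(iy)g$ with $y\in\grg$, $g\in G$, and let $G$ act by left translations. We use two standard facts about $r=|y|^2/2$. First, $2i\partial\p r$ is a K\"ahler form on $G^\CC$, cf.\ \cite{Ha}. Second, $|y|$ is the distance from the base point in the symmetric space $G^\CC/G$, which has non-positive curvature. The first variation formula and the Hessian comparison theorem give
\begin{equation}\label{E:variation}
   (J\xi)\,r=\langle y,\xi\rangle,\qquad (J\xi)^2r\ge|\xi|^2,
\end{equation}
where $\xi$ also denotes the generating vector field on $G^\CC$.

For an invariant function $u$, the form $2i\partial\p u$ has the moment map $\xi\mapsto(J\xi)u$. Thus $y$ is the moment map of $2i\partial\p r$. The gradient of $r$ is therefore $Jy$, and $|dr|^2=|y|^2$. Set
\[
   \psi=\sqrt{1+|y|^2},\qquad \hat y=y/\psi .
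\]
Then $i\partial\p\psi=\psi^{-1}i\partial\p r-\psi^{-3}i\partial r\wedge\p r\ge\psi^{-3}i\partial\p r$. So $2i\partial\p\psi$ is a K\"ahler form. Its moment map is $\hat y$, and $|\hat y|<1$.

\subsection{A family of quotients}
Let $G$ act diagonally on $N=M\times G^\CC$, and let $p:N\to M$ be the projection. The action is free. For $t\ge0$ set
\[
   \Phi_t=t\mu+\hat y,\qquad Z_t=\Phi_t^{-1}(0),\qquad Y_t=Z_t/G .
\]
Define a field of symmetric operators $A_t$ on $\grg$ by $A_t\xi=d\Phi_t(J\xi_N)$. By \eqref{E:variation},
\begin{equation}\label{E:At}
   \langle A_t\xi,\xi\rangle\ \ge\ t|\xi_M|^2+\psi^{-1}\big(|\xi|^2-\langle\hat y,\xi\rangle^2\big)\ >\ 0,\qquad \xi\neq0 .
\end{equation}
Hence $Z_t$ is a submanifold, and the vectors $J\xi_N$ span a complement to $TZ_t$.

The fields $\xi_N$ and $J\xi_N$ span a holomorphic foliation $\calF$ of $N$, transversal to the slices $M\times\{\gamma\}$. By the above, $Y_t$ is locally identified with the leaf space of $\calF$, and so is a complex manifold. Let $F$ be an equivariant holomorphic bundle over $M$. Call a local holomorphic section of $p^*F$ \emph{basic} if it is annihilated by all $\calL_\xi$. Basic frames exist locally: one extends a frame from a slice by the local action of $G^\CC$. Their restrictions define a holomorphic structure on $F_t=(p^*F|_{Z_t})/G$. There is an equivariant holomorphic isomorphism
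\begin{equation}\label{E:normal}
   TN/T\calF\ \simeq\ p^*TM,\qquad (w,\zeta\gamma)\mapsto w-\zeta_M,\qquad \zeta\in\grg\otimes\CC,
\end{equation}
where $(\xi+i\xi')_M=\xi_M+J\xi'_M$. It shows that $(K_M)_t=K_{Y_t}$. For $t=0$ we have $Z_0=M\times G$, $Y_0=M$ and $F_0=F$.

For $t>0$ give $p^*L$ the metric $e^{-4\pi\psi/t}|\cdot|^2$. It is prequantum for the K\"ahler form $\omega+2it^{-1}\partial\p\psi$ and the moment map $\Phi_t/t$. Thus $Y_t$ is a K\"ahler quotient by a free action. By \cite{GS}, the induced metric on $L_t$ satisfies $\frac i{2\pi}(\n^{L_t})^2=\omega_t$, where $\omega_t$ is the quotient K\"ahler form. The space $TZ_t\cap JTZ_t$ projects isometrically onto $TY_t$.

\subsection{The forms $\beta_t$}
The translates of $\beta$ by $G$ span a finite dimensional space of closed forms, with a basis $\beta^1,\dots,\beta^d$. The representation of $G$ on this space extends holomorphically to $G^\CC$. Write $\gamma\cdot\beta=\sum a_j(\gamma)\beta^j$ and set
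\[
    \tilde\beta=\sum a_j(\gamma)\,p^*\beta^j .
\]
This form on $N$ is $G$-invariant and $\p$-closed, and $|a_j(\gamma)|\le Ce^{c_V|y|}$.

The bundle $T^{0,1}Z_t=T^{0,1}N\cap T_\CC Z_t$ is involutive and projects isomorphically onto $T^{0,1}Y_t$. So the restriction of $\tilde\beta$ to it descends to a closed $(0,q)$-form $\beta_t$ on $Y_t$ with values in $K_{Y_t}\otimes L_t$. Clearly $\beta_0=\beta$.

\begin{Lem}\label{L:L2}
For all small $t>0$ the form $\beta_t$ is square-integrable with respect to $\omega_t$ and the metric of $L_t$.
\end{Lem}
\begin{proof}
Every $G$-orbit in $N$ contains exactly one point with $\gamma=\exp(iy)$. Hence $Y_t$ is diffeomorphic to the relatively compact set $\{t|\mu|<1\}\subset M$ by
\[
   x\mapsto\big(x,\exp iy(x)\big),\qquad y=-t\mu\,(1-t^2|\mu|^2)^{-1/2}.
\]
Below $C_t$ denotes constants which may depend on $t$, while $C_1$ does not. We have $|dy|\le C_t\psi^3$. The formula $d\gamma\,\gamma^{-1}=\int_0^1e^{i\tau\ad y}(i\,dy)\,d\tau$ then gives $|d\gamma\,\gamma^{-1}|\le C_t\psi^3e^{C_1|y|}$.

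The $L^2$-norm of a form with values in $K_{Y_t}\otimes L_t$ may be computed with any Hermitian metric on $K_{Y_t}$, provided that we integrate against the volume form defined by that metric. We use the metric induced from $K_M$. By \eqref{E:normal} and the last estimate, its volume form is at most $C_t(\psi^3e^{C_1|y|})^{2n}$ times the volume form of $M$. Restriction of a form to a subspace does not increase its norm, so $|\beta_t|^2\le C_te^{2c_V|y|-4\pi\psi/t}$. The product of the two bounds is bounded if $4\pi/t>2c_V+2nC_1$.
\end{proof}

\subsection{A flow along the leaves}
Let $\calZ=\{(z,t):z\in Z_t\}\subset N\times[0,\infty)$. The invariant vector field
\[
    \Xi=\partial_t+J\zeta_N,\qquad \zeta=-A_t^{-1}\mu\in\grg,
\]
is tangent to $\calZ$. Its trajectories project to curves in the leaves of $\calF$, along which basic functions are constant. Hence its flow, where defined, gives biholomorphic maps between open subsets of the manifolds $Y_t$. We lift these maps holomorphically to the bundles $F_t$ by declaring basic sections to be parallel.

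\begin{Lem}\label{L:homotopy}
Let $U\subset M$ be open and relatively compact. For all small $t$ the flow defines a holomorphic embedding $j_t:U\to Y_t$, and $j_t^*\beta_t-\beta$ is exact on $U$.
\end{Lem}
\begin{proof}
The first assertion holds because $\overline U$ is compact. The bundle
\[
   \mathcal V=(T^{0,1}N\oplus\CC\partial_t)\cap T_\CC\calZ=T^{0,1}Z_t\oplus\CC\,(\Xi-i\zeta_N)
\]
is involutive. Since $\zeta_N$ is tangent to the $G$-orbits, $\mathcal V$ projects isomorphically onto the subbundle $T^{0,1}Y_t\oplus\CC\,\Xi$ of $T_\CC(\calZ/G)$. The flow identifies the latter with $T^{0,1}U\oplus\CC\partial_t$. The restriction of $\tilde\beta$ to $\mathcal V$ is closed and invariant. It therefore descends to a form $j_t^*\beta_t+dt\wedge\theta_t$ annihilated by $\p+dt\wedge\partial_t$. This means that $\partial_t\,j_t^*\beta_t=\p\theta_t$, and we integrate over $t$.
\end{proof}

\begin{Lem}\label{L:complete}
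If $t>0$ and $1/t\notin|\mu|(\Cr)$, then $Y_t$ admits a complete K\"ahler metric.
\end{Lem}
\begin{proof}
The set $|\mu|(\Cr)$ is closed, so it misses $[1/t',1/t]$ for some $t'>t$. Consider the function
\[
   \tau|\xi_M(x)|^2+1-\langle\tau\mu(x),\xi\rangle^2
\]
on the compact set $\{\tau\in[t,t'],\ \tau|\mu(x)|\le1,\ |\xi|=1\}$. It is non-negative. At a zero we would have $\xi=\pm\tau\mu(x)$ and $\xi_M(x)=0$, so that $x\in\Cr$ and $|\mu(x)|=1/\tau$. This is excluded, and so the function has a positive lower bound $\eps$.

On $Z_\tau$ we have $\hat y=-\tau\mu$. Hence \eqref{E:At} gives $A_\tau\ge\eps/\psi$ on the part of $\calZ$ over $[t,t']$. There $|\Xi\psi|=|\langle\hat y,\zeta\rangle|\le C\psi$, so $\psi$ changes by a bounded factor along the trajectories. Since $\mu$ is proper, $\psi$ is proper on this part of $\calZ$. Thus the trajectories exist over the whole interval, and the flow identifies $(Y_t,L_t)$ with $(Y_{t'},L_{t'})$.

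Let us compare the metrics of $L_t$ and $L_{t'}$. For a basic frame $\sigma$ of $p^*L$, formula \eqref{E:decay} on $N$ shows that along a trajectory
\[
   \frac d{d\tau}\log\big(e^{-4\pi\psi/\tau}|\sigma|^2\big)
   =\frac{4\pi\psi}{\tau^2}-\frac{4\pi}{\tau}\langle\Phi_\tau,\zeta\rangle=\frac{4\pi\psi}{\tau^2}.
\]
So the metric of $L_{t'}$ is $e^u$ times the metric of $L_t$, where $u=4\pi\int_t^{t'}\psi\,\tau^{-2}d\tau$ is computed along the trajectory. The smooth function $u$ is comparable to $\psi$. Hence it is proper on $Y_t$, and $u\ge u_0$ for a constant $u_0>0$. From $\omega_t-\frac i{2\pi}\partial\p u=\omega_{t'}>0$ we obtain
\[
   \Big(1+\frac{2\pi}{u_0}\Big)\omega_t-i\partial\p\log u\ \ge\ \omega_t+i\,\partial\log u\wedge\p\log u .
\]
The left hand side is a K\"ahler form for which the proper function $\log u$ has bounded gradient. It is therefore complete.
\end{proof}

\subsection{Proof of Theorem~\ref{T:kodaira}}
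We use the following case of \cite[Th\'eor\`eme~4.1]{De}. \emph{Let $Y$ be a complex manifold which admits a complete K\"ahler metric. Let $L'$ be a positive Hermitian line bundle, and give $Y$ the possibly incomplete K\"ahler metric defined by its curvature. Then every closed square-integrable $(0,q)$-form, $q>0$, with values in $K_Y\otimes L'$ has a square-integrable $\p$-primitive.}

Let $U\subset M$ be open, invariant and relatively compact. By Sard's theorem $|\mu|(\Cr)$ has measure zero. So there is $t>0$ to which Lemmas~\ref{L:L2}, \ref{L:homotopy} and~\ref{L:complete} all apply. Then $\beta_t$ is exact, and hence $\beta=\p\theta$ on $U$ with $\theta\in L^2_{\rm loc}$. Applying $\Pi_V$, we may assume that $\theta$ is a $V$-form.

If $\chi\in C_c^\infty(U)$ is invariant, then $\p(\chi\theta)$ is an exact $V$-form on $M$ which equals $\beta$ on the interior of $\{\chi=1\}$. As $U$ is arbitrary, $\beta$ is a limit of exact $V$-forms in $L^2_{\rm loc}(M)$. By Lemma~\ref{L:weights} and Theorem~\ref{T:finite}, $H^q(M,K_M\otimes L)_V$ is finite dimensional. By Lemma~\ref{L:closed}, $\beta$ is exact.\hfill$\square$

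\section{The uniform vanishing theorem}\label{S:uniform}

In this section $\Cr$ is compact. We deduce Theorem~\ref{T:uniform} from Theorem~\ref{T:kodaira} by Serre's method of resolutions. A section is called \emph{$G$-finite} if its translates span a finite dimensional space. We construct such sections by the peak section method, cf.\ \cite{Ti}, combined with a cut-off in the Casimir eigenvalue.

\begin{Lem}\label{L:peak}
For every equivariant holomorphic bundle $E$ and every $x\in M$ there is $k>0$ such that the fiber of $E\otimes L^k$ at $x$ is spanned by $G$-finite holomorphic sections over $M$.
\end{Lem}
\begin{proof}
Choose coordinates $z$ centered at $x$, a holomorphic frame $\sigma_L$ of $L$ with $|\sigma_L|^2=e^{-|z|^2+O(|z|^3)}$, and a holomorphic frame of $E$. Let $\chi$ be a cut-off function with small support which equals $1$ near $x$. For an element $\sigma_E$ of the frame of $E$ put $\sigma=\chi\,\sigma_E\otimes\sigma_L^k$. Then
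\begin{equation}\label{E:peak}
   \|\p\sigma\|\le Ce^{-k/C},\qquad \sum_a\|\calL_{\xi_a}\sigma\|^2\le Ck^{2-n}.
\end{equation}
Let $A$ be so large that $|\mu|<A$ on the support of $\chi$. The constants $C$ in this proof depend neither on $k$ nor on $A$. Let $\sigma'$ be the sum of the finitely many components $\Pi_V\sigma$ with $c_V\le2\pi kA$. By \eqref{E:casimir} and \eqref{E:peak},
\begin{equation}\label{E:chebyshev}
    \|\sigma-\sigma'\|\le CA^{-1}k^{-n/2}.
\end{equation}

By the Bochner--Kodaira formula there is a continuous function $R$, independent of $k$, such that $\|D\alpha\|^2\ge\int(4\pi kq-R)|\alpha|^2$ for compactly supported $(0,q)$-forms with values in $E\otimes L^k$. Choose a smooth non-decreasing function $s$ which vanishes on $[0,A^2/2]$ and for which, with $f=s'(\rho)$,
\[
   W:=\big(f^2-|s''(\rho)|\big)|v|^2+f\,(2\lambda_E-\tr\sH_+)-R-\kappa
\]
tends to $\infty$ at infinity. Since $v\ne0$ outside a compact set, it suffices to make $h=1/s'$ and $|h'|$ small enough near infinity. Put $\phi=s(\rho)$.

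We have $\lambda_{E\otimes L^k}=\lambda_E+2\pi k|\mu|^2$. If $c_V\le2\pi kA$, then $2\pi k|\mu|\ge c_V$ on the support of $f$. So Lemma~\ref{L:basic} gives
\[
   \|D_\phi\alpha\|^2\ \ge\ \int(4\pi kq+\kappa+W)\,|\alpha|^2
\]
for compactly supported $V$-forms of degree $q$. Hence $\phi$ is coercive for all these $V$, and $D_\phi^2\ge2$ in degree one as soon as $4\pi k\ge2-\min W$. The form $\p\sigma'$ is supported in $\{|\mu|<A\}$, where $\phi=0$. By Proposition~\ref{P:coercive}(a) it equals $\p_\phi u$ for a finite sum $u$ of isotypic sections with $\|u\|\le\|\p\sigma'\|\le\|\p\sigma\|$.

The section $\tau=\sigma'-e^\phi u$ is holomorphic and $G$-finite. For large $k$ the difference $\tau-\sigma$ is holomorphic on the ball $|z|<k^{-1/2}$, and on this ball $|\sigma_L^k|$ is bounded below uniformly in $k$. The mean value inequality, \eqref{E:peak} and \eqref{E:chebyshev} give
\[
   |\tau(x)-\sigma(x)|\ \le\ Ck^{n/2}\big(\|\sigma-\sigma'\|+\|u\|\big)\ \le\ CA^{-1}+Ck^{n/2}e^{-k/C}.
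\]
Take first $A$ and then $k$ large. As $\sigma_E$ runs through the frame, the vectors $\tau(x)$ form a basis of the fiber.
\end{proof}

\begin{Lem}\label{L:generation}
For every equivariant holomorphic bundle $E$ there is an equivariant holomorphic surjection $\bigoplus_{j=1}^d U_j\otimes L^{-k_j}\to E$ over $M$, where the $U_j$ are finite dimensional representations of $G$.
\end{Lem}
\begin{proof}
By Lemma~\ref{L:peak} and the compactness of $\Cr$, there is such a map which is surjective at all points of $\Cr$. The set $\Sigma$ where it is not surjective is a closed invariant analytic subset. The local complex flow of $\xi_M$ starting at a point of $\Sigma$ stays in $\Sigma$ for real times, and hence for small complex times. So the local flows of the fields $J\xi_M$ preserve $\Sigma$.

If $\Sigma\ne\emptyset$, the proper function $\rho$ attains its minimum on $\Sigma$ at some point $x$. For $\xi=\mu(x)$ we get $0=(J\xi_M)\rho\,(x)=|v(x)|^2$. Thus $x\in\Cr\cap\Sigma$, a contradiction.
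\end{proof}

\subsection{Proof of Theorem~\ref{T:uniform}}
Set $E_0=E$. Applying Lemma~\ref{L:generation} to $E_i\otimes K_M^{-1}$ for $i=0,\dots,n-1$, we construct exact sequences of equivariant holomorphic bundles
\[
   0\to E_{i+1}\to P_i\to E_i\to0,\qquad P_i=\bigoplus_jU_{ij}\otimes K_M\otimes L^{-k_{ij}} .
\]
Let $k_0$ be larger than all the numbers $k_{ij}$. It does not depend on $V$.

Let $k\ge k_0$. The bundle $L^{k-k_{ij}}$ is prequantum for a positive multiple of $(\omega,\mu)$. The complex of $V$-forms with values in $U_{ij}\otimes K_M\otimes L^{k-k_{ij}}$ is a direct summand of the finite sum
\[
   \bigoplus_{V'\subset U_{ij}^*\otimes V}U_{ij}\otimes\Pi_{V'}\,\Omega^{0,\bullet}(M,K_M\otimes L^{k-k_{ij}}).
\]
By Theorem~\ref{T:kodaira}, $H^q(M,P_i\otimes L^k)_V=0$ for all $q>0$ and all $V$. A short exact sequence of bundles gives a short exact sequence of Dolbeault complexes, which remains exact after applying $\Pi_V$. The long exact sequences show that for $q>0$
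\[
   H^q(M,E\otimes L^k)_V\simeq H^{q+1}(M,E_1\otimes L^k)_V\simeq\dots\simeq H^{q+n}(M,E_n\otimes L^k)_V=0 .
\]
The statement about the background cohomology follows from Theorem~\ref{T:comparison}.\hfill$\square$

\appendix
\section{Proof of Proposition~\ref{P:coercive}}\label{S:appendix}

We use the notation of Subsection~\ref{SS:coercive}. All forms are $V$-forms and all cut-off functions are invariant. Recall that $|[D_\phi,\chi]\alpha|=|d\chi|\,|\alpha|$ for a real Lipschitz function $\chi$. Fix $\theta\in C_c^\infty(X)$ with $0\le\theta\le1$ and $\theta=1$ near $K$.

\subsection{The domain of $D_\phi$}
Let $\alpha$ and $D_\phi\alpha$ be square-integrable. If $\alpha$ has compact support, it belongs to the Sobolev space $H^1$ by ellipticity. It is then a limit, in the graph norm, of smooth forms supported in a small neighborhood of its support. This applies to $\theta\alpha$.

We claim that $\alpha'=(1-\theta)\alpha$ is a graph limit of forms with compact support in $X\setminus K$. By Fatou's lemma, \eqref{E:coercive} holds for all such limits. If $X$ is complete, the claim follows by using cut-off functions whose differentials tend to $0$ uniformly.

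Otherwise set $\chi_j=\min(1,j\eta)$. For fixed $j$, the compactly supported forms $(\chi_j-\eps)_+\alpha'$ converge to $\chi_j\alpha'$ in the graph norm as $\eps\to0$. So \eqref{E:coercive} holds for $\chi_j\alpha'$. Since $|d\chi_j|\le\frac12\sqrt\kappa\,\chi_j\le j$, we obtain
\[
   \|\sqrt\kappa\,\chi_j\alpha'\|\ \le\ \|D_\phi(\chi_j\alpha')\|\ \le\ \|D_\phi\alpha'\|+\tfrac12\|\sqrt\kappa\,\chi_j\alpha'\|\ <\ \infty .
\]
Letting $j\to\infty$ we see that $\sqrt\kappa\,\alpha'\in L^2$. By dominated convergence $|d\chi_j|\,\alpha'\to0$ in $L^2$. So $\chi_j\alpha'\to\alpha'$ in the graph norm, which proves the claim.

Thus the minimal and the maximal domains of $D_\phi$ coincide, and on this domain
\begin{equation}\label{E:tail}
   \int W\,|(1-\theta)\alpha|^2\ \le\ \big(\|D_\phi\alpha\|+\max|d\theta|\cdot\|\alpha\|\big)^2 .
\end{equation}

\subsection{Proof of (a)}
We have shown that $D_\phi$ is essentially self-adjoint. By \eqref{E:tail}, the interior elliptic estimate and Rellich's lemma, its domain embeds compactly into $L^2$. So the spectrum is discrete. Let $d$ be the maximal extension of $\p_\phi$. Since $d$ is closed and $d^2=0$, the operator $\sqrt2(d+d^*)$ is self-adjoint. It extends $D_\phi$, and hence equals its closure. The remaining assertions now follow from the spectral decomposition of $dd^*+d^*d$.\hfill$\square$

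\subsection{Proof of (b)}
Choose $\theta$ with support in $X'$. By \eqref{E:tail} and the assumption on $W_j$, for every $\eps>0$ there is a compact subset of $X'$ outside of which $\alpha_j$ has $L^2$-norm at most $\eps$ for all large $j$. On compact subsets of $X'$ the operators $D_{\phi_j}-D_\phi$ have order zero and tend to $0$ uniformly. Hence $\alpha_j$ is bounded in $H^1_{\rm loc}(X')$. By Rellich's lemma a subsequence converges in $L^2_{\rm loc}(X')$, and therefore in $L^2(X)$, to a form $\alpha$ which vanishes outside $X'$. Passing to the limit in the sense of distributions, we get $D_\phi\alpha=0$ on $X'$.\hfill$\square$

\end{document}
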